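# Calabi–Yau automorphic form corrections of Kac–Moody Lie algebras beyond the Lorentzian case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known automorphic corrections of indefinite Kac–Moody algebras use forms on domains of type IV, and so they require a hyperbolic root lattice. We construct corrections with no restriction on the rank, the signature or the volume of the Weyl chamber. The correcting forms are automorphic forms on moduli spaces of Calabi–Yau varieties. They exist for every indecomposable symmetric generalized Cartan matrix of size $n\ge 2$ whose entries are even, and for every one whose off-diagonal entries are at most $-2n-1$. The denominator function is a monomial times the fundamental period of an explicit family, written in the coordinates of the mirror map. We find its product formula and the multiplicities of all roots.

## §0. Introduction

We start with the statement. Let $A=(a_{ij})$ be an indecomposable symmetric generalized Cartan matrix of size $n\ge2$. Put $o_{ij}=1$ if $a_{ij}$ is odd, and $o_{ij}=0$ otherwise. We call $A$ *admissible* if
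$$
-a_{ij}\ \ge\ 5o_{ij}+2\sum_l o_{il}o_{lj}\qquad (i\ne j). \tag{0.1}
$$
All matrices with even entries are admissible. So are all matrices with $a_{ij}\le -2n-1$ for $i\ne j$. Hence almost all symmetric generalized Cartan matrices of a given size are admissible.

**Main Theorem.** *Let $A$ be admissible. There are a Calabi–Yau manifold $X_A$ and an automorphic form $\Phi$ of weight $1$ for its mirror family with the following properties.*

(a) *As a section of the Hodge bundle, $\Phi$ has no zeros or poles outside the discriminant.*

(b) *The Fourier expansion of $\Phi$ is the denominator function of a generalized Kac–Moody superalgebra without odd real simple roots. Its real simple roots have the Gram matrix $A$.*

(c) *This expansion converges in a tube domain invariant under the Weyl group $W$ of $A$. The action of $W$ on the domain is induced by the monodromy of the family.*

The term *automorphic form* needs a comment. On a domain of type IV, an automorphic form is an algebraic section of a power of the Hodge bundle. One expands it in the coordinates and the trivialization given by the periods at a cusp (see [GN3, §3]). We keep this definition and replace K3 surfaces by Calabi–Yau varieties of any dimension. The precise definition is in §1.

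The first automorphic corrections are due to Borcherds [Bo1], [Bo2]. Gritsenko and Nikulin [GN1] corrected two algebras of rank $3$ by Siegel modular forms, and then developed the theory of Lorentzian Kac–Moody algebras [GN4]. See [KL] and [SWW] for later constructions. All these algebras have hyperbolic root lattices, and the theory is governed by finiteness theorems [N], [Ma], [LW].

In [GN2] the correcting forms are interpreted as discriminants of mirror families of K3 surfaces. A connection with Calabi–Yau manifolds was proposed in [HM] and [GN3], still through forms of type IV. The Main Theorem shows that the interpretation of [GN2] extends to higher dimension, where neither hyperbolicity nor finiteness remains. We know of no earlier automorphic correction of a Kac–Moody algebra whose Cartan matrix has two or more negative squares.

Here is the result in more detail when $A$ is even, $a_{ij}=-2m_{ij}$. Put
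$$
\varpi(z)=\sum_{d_0,\dots,d_n\ge0}\ \prod_{i=1}^n\frac{(2d_i+d_0)!}{d_i!^2\,d_0!}\prod_{1\le i<j\le n}\binom{d_i+d_j}{d_i}^{m_{ij}} z_0^{d_0}\cdots z_n^{d_n}. \tag{0.2}
$$
Let $q_j=z_j(1+\cdots)$ be the mirror map attached to this series. Write $q^d=\prod q_j^{d_j}$ for $d=d_0\rho+\sum d_i\alpha_i$, where $(\alpha_i,\alpha_j)=a_{ij}$ and $(\rho,\alpha_i)=-1$. Then
$$
z_0\varpi=\sum_{w\in W}\det(w)\Big(q^{w\rho}+\sum_{a}f(\rho+a)\,q^{w(\rho+a)}\Big)
=q^\rho\prod_{\alpha>0}(1-q^\alpha)^{\operatorname{mult}\alpha}. \tag{0.3}
$$
Here $a>0$ runs over the lattice vectors with all $(a,\alpha_i)\le0$, and all $f(\rho+a)$ and $\operatorname{mult}\alpha$ are integers. Both matrices of [GN1] are covered.

The central step is Theorem 2.3, which gives the Weyl symmetry of the inverse mirror map and controls its poles on the walls. Its geometric background is known. Coxeter groups generated by flops of complete intersections appear in [CO]. Their action on Gopakumar–Vafa invariants of threefolds is studied in [BCL], [LR], [AR], and the relation of flops to mirror moduli goes back to [Mo]. For the K3 surface of degree $(2,2,2)$, the period map of the mirror family was inverted by Siegel forms in [Ko]. We take the integrality of mirror maps from Krattenthaler and Rivoal [KR]. The passage from an anti-invariant series to a superalgebra follows [Bo1] and [GN1].

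Two limitations should be stated. In general our forms are not forms on a symmetric domain, so we do not prove the conjecture of [GN1] on corrections of type IV. Also, (0.1) excludes matrices with small odd entries, for example $E_{10}$.

## §1. Calabi–Yau automorphic forms

A *configuration* consists of finite sets $J$, $E$ and non-negative integers $N_{ej}$, $e\in E$, $j\in J$. We require that no vector $(N_{ej})_{j\in J}$ is zero and that $\nu_j=\sum_eN_{ej}\ge2$ for all $j$. Put
$$
M=\bigoplus_{j\in J}\mathbb Z\alpha_j,\qquad M_+=\sum_j\mathbb Z_{\ge 0}\alpha_j,\qquad N_e(d)=\sum_jN_{ej}d_j .
$$
The *height* of $d=\sum d_j\alpha_j$ is $\sum d_j$.

Let $P=\prod_j\mathbb P^{\nu_j-1}$, with hyperplane classes $H_j$. Let $X\subset P$ be the intersection of general hypersurfaces of classes $N_e(H)$, $e\in E$. If $X$ is non-empty, it is smooth of dimension $D=\sum(\nu_j-1)-|E|$ and has trivial canonical class. We call the configuration *non-degenerate* if the classes $H_j[X]\in H^*(P,\mathbb Q)$ are linearly independent.

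For nilpotent variables $\varepsilon_j$ put
$$
I(z,\varepsilon)=\sum_{d\in M_+}
\frac{\prod_e\prod_{r=1}^{N_e(d)}(N_e(\varepsilon)+r)}{\prod_j\prod_{r=1}^{d_j}(\varepsilon_j+r)^{\nu_j}}\ z^{d+\varepsilon}. \tag{1.1}
$$
The *fundamental period* $\varpi$ and the *mirror map* $q_j=e^{2\pi i t_j}$ (see [BS], [Gi]) are defined by
$$
I(z,\varepsilon)\equiv\varpi\cdot\Big(1+\sum_j\varepsilon_j\log q_j\Big)\mod(\varepsilon)^2. \tag{1.2}
$$
Explicitly, let $c(d)=\prod_eN_e(d)!\big/\prod_jd_j!^{\nu_j}$ and $h(k)=1+\frac12+\dots+\frac1k$. Then
$$
\varpi=\sum_d c(d)z^d,\qquad q_j=z_je^{g_j/\varpi},\qquad
g_j=\sum_d c(d)\Big(\sum_eN_{ej}h(N_e(d))-\nu_jh(d_j)\Big)z^d. \tag{1.3}
$$
These series converge near $z=0$.

**Proposition 1.1** ([KR, Theorem 2 and Corollary 1]). *For every configuration and every $j$ we have $e^{g_j/\varpi}\in\mathbb Z[[z]]$.*

It follows that $\varpi$ and all $z_j/q_j$ lie in $\mathbb Z[[q]]$, have constant term $1$, and converge near $q=0$.

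We next describe the mirror family of $X$ in its affine form. Take $N_{ej}$ variables $y_{ejr}\in\mathbb C^*$ for each pair $(e,j)$. Let $Y$ be given by the equations $\sum_{j,r}y_{ejr}=1$, $e\in E$, and consider the map
$$
z:Y\to(\mathbb C^*)^J,\qquad z_j=\prod_{e,r}y_{ejr}.
$$
Let $U$ be a dense Zariski open set over which this map is a smooth, topologically locally trivial fibration. We call the complement of $U$ in $\mathbb C^J$ the *discriminant*. For $z\in U$ the fibre $Y_z$ has the nowhere vanishing holomorphic $D$-form
$$
\Omega_z=\bigwedge d\log y_{ejr}\Big/\Big(\bigwedge_e d\sum_{j,r}y_{ejr}\wedge\bigwedge_jd\log z_j\Big).
$$
The line bundle on $U$ spanned by $\Omega$ is the *Hodge bundle*. A *period* is the integral of $\Omega_z$ over a locally constant class in $H_D(Y_z,\mathbb C)$. The periods form a finite-dimensional space of holomorphic functions on the universal cover $\widetilde U$.

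**Proposition 1.2.** *For a non-degenerate configuration, $\varpi$ and all $t_j\varpi$ are periods.*

Statements of this kind are known ([Gi], [I]). We give a direct proof in §6.

**Definition 1.3.** A (meromorphic) *automorphic form of weight $k$* is a section $R(z)\Omega^k$, where $R$ is a rational function. Its *Fourier expansion* is the expansion of $F=R(z)\varpi^k$ in the variables $q_j$.

On $\widetilde U$ the function $F$ satisfies
$$
F\circ\gamma=\Big(\frac{\varpi\circ\gamma}{\varpi}\Big)^kF,\qquad\gamma\in\pi_1(U).
$$
The factor in brackets is a linear form in the periods normalized by $\varpi=1$. For elliptic curves it is $c\tau+d$. For K3 surfaces of Picard number $17$ it is $\det(CZ+D)$.

## §2. The lattice $M$, the reflection group $W$ and Fourier expansions of the periods

In this section the configuration is arbitrary. We call $i\in J$ *reflective* if $N_{ei}=2$ for exactly one $e=e(i)$ and $N_{ei}\le1$ for all other $e$. For such $i$ and for $j\neq i$ put
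$$
p_{ij}=\sum_{e:\,N_{ei}>0}N_{ej},\qquad k_{ij}=2p_{ij}-N_{e(i)j},\qquad p_i(d)=\sum_{j\ne i}p_{ij}d_j .
$$
Define a reflection $s_i$ of $M$ by
$$
s_i\alpha_i=-\alpha_i,\qquad s_i\alpha_j=\alpha_j+k_{ij}\alpha_i\quad(j\ne i). \tag{2.1}
$$

We fix a reflective $i$ until Theorem 2.3. The index $j$ runs over $J\setminus\{i\}$, and a prime means that the $i$-th coordinate is omitted. Let $L=\{e\mid N_{ei}=1\}$, so that $\nu_i=|L|+2$. Introduce new formal coordinates $y$, $v_j$ by
$$
z_i=x=\frac{y}{(1+y)^2},\qquad z_j=v_j\,\frac{(1-y)^{2p_{ij}}}{(1+y)^{N_{e(i)j}}}. \tag{2.2}
$$
Put $u=(1+y)/(1-y)=(1-4x)^{-1/2}$ and $\theta=x\,d/dx$. Then
$$
\theta u=\tfrac12(u^3-u),\quad \theta\log y=u,\quad \theta\log(1+y)=\tfrac12(u-1),\quad\theta\log(1-y)=\tfrac12(u-u^2). \tag{2.3}
$$
We work over $\Lambda=\mathbb Q[\varepsilon]/(\varepsilon)^2$ and write
$$
\eta=\varepsilon_i,\qquad \delta=N_{e(i)}(\varepsilon'),\qquad\delta_e=N_e(\varepsilon')\ \ (e\in L),\qquad\mu=p_i(\varepsilon)=\delta+\sum_{e\in L}\delta_e .
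$$
Expand (1.1) as $I=\sum_{d'}z'^{\,d'+\varepsilon'}I_{d'}(x)$.

**Lemma 2.1.** (a) $I_0=u\,y^\eta(1+y)^\delta(1-y)^{-2\mu}$.

(b) *Let $b=N_{e(i)}(d')$ and $p=p_i(d')$. Then $R_{d'}=I_{d'}/I_0$ is a $\Lambda$-linear combination of $u^b,u^{b+1},\dots,u^{2p}$.*

(c) *$R_{d'}$ is invariant under the substitution $u\mapsto-u$, $\ \eta\mapsto-\eta+\sum_jk_{ij}\varepsilon_j$, $\ \varepsilon_j\mapsto\varepsilon_j$.*

*Proof.* (a) We use the classical identities
$$
\sum_a\binom{2a}{a}h(a)x^a=-2u\log(1-y),\qquad
\sum_a\binom{2a}{a}\big(h(2a)-h(a)\big)x^a=u\log(1+y). \tag{2.4}
$$
To check them, apply the operator $(1-4x)\theta-2x$. It is injective on series without constant term. It sends $uf$ to $\theta f/u$, and it sends $\sum\binom{2a}{a}\ell_ax^a$ to $\sum a\binom{2a}{a}(\ell_a-\ell_{a-1})x^a$. By (2.3), both sides of the first identity become $u-1$, and both sides of the second become $(1-u^{-1})/2$.

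By (1.1),
$$
I_0=x^\eta\sum_a\binom{2a}{a}\Big(1+(2\eta+\delta)\big(h(2a)-h(a)\big)+\mu\,h(a)\Big)x^a .
$$
Together with (2.4), this gives (a).

(b) Comparing the terms $(a,d')$ and $(a,0)$ of (1.1), we get
$$
I_{d'}=\kappa\prod_{r=1}^{b}(2\theta+\delta+r)\prod_{e\in L}\ \prod_{r=1}^{N_e(d')}(\theta+\delta_e+r)\ I_0 , \tag{2.5}
$$
where $\kappa\in\Lambda$ does not involve $\eta$. The operator in (2.5) has $p$ commuting factors. By (a) and (2.3),
$$
\tilde\theta:=I_0^{-1}\circ\theta\circ I_0=\frac{u^3-u}{2}\frac{d}{du}+\Big(\frac12+\mu\Big)u^2+\xi u-\frac{1+\delta}{2},\qquad \xi=\eta+\frac\delta2-\mu . \tag{2.6}
$$
So $R_{d'}$ is obtained by replacing $\theta$ with $\tilde\theta$ in the operator (2.5) and applying it to $1$. It is therefore a polynomial in $u$ of degree at most $2p$. Moreover,
$$
(2\tilde\theta+\delta+r)\,u^s\equiv(r-1-s)\,u^s\mod u^{s+1}.
$$
Thus $2\tilde\theta+\delta+r$ maps $u^{r-1}\Lambda[u]$ into $u^r\Lambda[u]$. Applying these factors for $r=1,\dots,b$ in turn, we arrive in $u^b\Lambda[u]$. The remaining factors preserve this ideal.

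(c) Since $\sum_jk_{ij}\varepsilon_j=2\mu-\delta$, the substitution changes the signs of $u$ and $\xi$. It fixes $\delta$, $\delta_e$, $\mu$ and $\kappa$. Hence it commutes with (2.6) and fixes $R_{d'}$. ∎

Consider the rings $B_+=\mathbb Q[y][[v]]$ and $B=\mathbb Q[y^{\pm1}][[v]]$. Let $\sigma$ be the $v$-adically continuous involution of $\mathbb Q(y)[[v]]$ given by $y\mapsto y^{-1}$, $v_j\mapsto y^{k_{ij}}v_j$. It preserves $B$. By (2.2), it fixes all coordinates $z$ and sends $u$ to $-u$.

**Proposition 2.2.** (a) *We have $\varpi=uT$, where $T\in1+(v)B_+$ and $\sigma T=T$.*

(b) *We have $B_+=\mathbb Q[q_i][[q']]$ and $B=\mathbb Q[q_i^{\pm1}][[q']]$. The quotients $q_i/y$ and $q_j/v_j$ are units of $B_+$. For all $\lambda\in M$ we have $\sigma(q^\lambda)=q^{s_i\lambda}$.*

*Proof.* By Lemma 2.1(a) and (2.2),
$$
I=u\,y^\eta v^{\varepsilon'}\sum_{d'}z'^{\,d'}R_{d'} .
$$
By Lemma 2.1(b), the term $z'^{\,d'}R_{d'}$ is a combination of the elements $v^{d'}(1+y)^{s-b}(1-y)^{2p-s}$ with $b\le s\le 2p$. These are polynomial in $y$. Since $R_0=1$, we can write
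$$
\sum_{d'}z'^{\,d'}R_{d'}=T\cdot\Big(1+\eta\tau_i+\sum_j\varepsilon_j\tau_j\Big),\qquad T-1,\ \tau_i,\ \tau_j\in(v)B_+ .
$$
Comparison with (1.2) gives
$$
\varpi=uT,\qquad q_i=ye^{\tau_i},\qquad q_j=v_je^{\tau_j}.
$$
This change of variables is the identity on the graded rings of the $v$-adic filtrations of $B_+$ and $B$. This proves the statements about the rings.

By Lemma 2.1(c),
$$
\sigma T=T,\qquad\sigma\tau_i=-\tau_i,\qquad\sigma\tau_j=\tau_j+k_{ij}\tau_i .
$$
Hence $\sigma q_i=q_i^{-1}$ and $\sigma q_j=q_jq_i^{k_{ij}}$. ∎

**Theorem 2.3.** *Let $W$ be generated by the reflections $s_i$ for some set of reflective indices. Suppose that $\gamma\in M$ and $k\in\mathbb Z$ satisfy*
$$
N_{e(i)}(\gamma)\le k\le2p_i(\gamma) \tag{2.7}
$$
*for all these $i$. Then the automorphic form $z^\gamma\Omega^k$ has the Fourier expansion*
$$
z^\gamma\varpi^k=\sum_{\lambda\in M}f(\lambda)q^\lambda ,
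$$
*where $f$ is integer valued and supported in $\gamma+M_+$, $f(\gamma)=1$, and*
$$
f(w\lambda)=\det(w)^kf(\lambda)\qquad(w\in W).
$$

*Proof.* Everything except the symmetry follows from Proposition 1.1. For each $i$, formula (2.2) and Proposition 2.2(a) give
$$
z^\gamma\varpi^k=y^{\gamma_i}v^{\gamma'}(1-y)^{2p_i(\gamma)-k}(1+y)^{k-N_{e(i)}(\gamma)}\,T^k . \tag{2.8}
$$
By (2.7) this lies in $q^\gamma B_+$. The involution $\sigma$ multiplies it by $(-1)^k$. By Proposition 2.2(b), $\sigma$ acts on $q^\gamma B$ term by term as $s_i$. Hence $f(s_i\lambda)=(-1)^kf(\lambda)$. ∎

## §3. The Kac–Moody algebra $\mathfrak g(A)$ and its $\Phi$-correction $\mathfrak g$

Let $A$ be admissible. Put $o_i=\sum_jo_{ij}$ and
$$
m_{ij}=\tfrac12\Big(-a_{ij}-5o_{ij}-2\sum_lo_{il}o_{lj}\Big)\in\mathbb Z_{\ge0}\qquad(i\neq j).
$$
Let $J=\{0,1,\dots,n,n+1\}$. We define $X_A$ by hypersurfaces of the following classes:

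- one of class $2H_i+H_0+\sum_jo_{ij}H_j$, for each $1\le i\le n$;
- $m_{ij}$ of class $H_i+H_j$, for each $1\le i<j\le n$;
- $o_i$ of class $H_i+H_{n+1}$, for each $1\le i\le n$.

If $A$ is even, we delete the index $n+1$ everywhere, and $\varpi$ is the series (0.2).

The indices $1,\dots,n$ are reflective. For distinct $i,j$ among them,
$$
p_{ij}=3o_{ij}+\sum_lo_{il}o_{lj}+m_{ij},\qquad p_{i0}=1+o_i,\qquad p_{i,n+1}=o_i .
$$
Therefore $k_{ij}=-a_{ij}$, $k_{i0}=1+2o_i$ and $k_{i,n+1}=2o_i$.

Define a symmetric bilinear form on $M$ by $(\alpha_i,\alpha_i)=2$ and $(\alpha_i,\alpha_j)=-k_{ij}$ for $1\le i\le n$, $j\ne i$. The remaining products, among $\alpha_0$ and $\alpha_{n+1}$, may be any non-positive rational numbers. Then $s_i$ is the orthogonal reflection in $\alpha_i$, and $W=\langle s_1,\dots,s_n\rangle$ is the Weyl group of $A$. Put
$$
\rho=\alpha_0-\alpha_{n+1},\qquad\Phi=z^\rho\varpi . \tag{3.1}
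$$
For $1\le i\le n$ we have
$$
(\rho,\alpha_i)=-1,\qquad N_{e(i)}(\rho)=1,\qquad p_i(\rho)=1. \tag{3.2}
$$
In particular, $\rho$ is a lattice Weyl vector.

**Lemma 3.1.** *The configuration of $X_A$ is non-degenerate. The manifold $X_A$ is connected, and $H^r(X_A,\mathcal O)=0$ for $0<r<D$.*

*Proof.* The class $[X]=\prod_eN_e(H)$ has non-negative coefficients. It contains a non-zero monomial in $H_1,\dots,H_n$ alone. Indeed, choose $H_i$ from the factor $e(i)$, and any one of $H_1,\dots,H_n$ that occurs from each other factor. The exponent of $H_i$ is then at most $\nu_i-1$. Looking at the terms of degree one in $H_0,H_{n+1}$, we see that no non-zero combination of $H_0$ and $H_{n+1}$ annihilates $[X]$.

Suppose that $\ell[X]=0$ for a linear form $\ell$ involving $H_i$, where $1\le i\le n$. Put $\ell_i=2H_i-\sum_{j\neq i}k_{ij}H_j$. We claim that $\ell_i[X]=0$.

The product of $\ell_i$ and all factors of $[X]$ involving $H_i$ is
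$$
4\Big(H_i-\tfrac12\sum_jk_{ij}H_j\Big)\Big(H_i+\tfrac12N_{e(i)}(H')\Big)\prod_{e\in L}\big(H_i+N_e(H')\big).
$$
It has $\nu_i$ linear factors. Its coefficient at $H_i^{\nu_i-1}$ vanishes by the definition of $k_{ij}$. Hence $\int_P\phi\,\ell_i[X]=0$ for every polynomial $\phi$ in the $H_j$, $j\ne i$. Modulo $\ell$, every class is such a polynomial. The claim follows by Poincaré duality.

Choose $j\neq i$ with $a_{ij}\ne0$. By (0.1), $a_{ij}\le-2$. Since $\ell_i$ involves $H_j$, the claim also gives $\ell_j[X]=0$. But $-\ell_i-\ell_j$ has non-negative coefficients and a positive coefficient at $H_0$. This contradicts $H_0[X]\ne0$.

Finally, let $S$ be a proper non-empty subset of $E$. Some index $j$ occurs both in $S$ and outside $S$. So the degree of $\mathcal O(-\sum_{e\in S}N_e(H))$ on the $j$-th factor lies strictly between $-\nu_j$ and $0$, and this sheaf is acyclic. The Koszul resolution of $\mathcal O_X$ now gives the second statement. ∎

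Put
$$
K=\{a\in M_+\mid(a,\alpha_i)\le0,\ 1\le i\le n\}.
$$
For $a\in K$ we have $(a,\alpha_j)\le0$ for every $j\in J$. Thus $(a,a')\le0$ for all $a,a'\in K$.

Let integers $m(a)$ be given for $0\ne a\in K$. Take $\alpha_1,\dots,\alpha_n$ as even real simple roots. Take $|m(a)|$ copies of $a$ as imaginary simple roots, even if $m(a)>0$ and odd if $m(a)<0$. These data satisfy conditions (i)–(iii) of [GN1, §6]. They define an $M$-graded generalized Kac–Moody superalgebra $\mathfrak g$, in which the real simple roots generate the derived Kac–Moody algebra of $A$.

Put $\operatorname{mult}\alpha=\dim\mathfrak g_{\alpha,\bar0}-\dim\mathfrak g_{\alpha,\bar1}$. By [GN1, Statement 6.8′], the denominator function of $\mathfrak g$ is
$$
q^\rho\prod_{0\ne\alpha\in M_+}(1-q^\alpha)^{\operatorname{mult}\alpha}=\sum_{w\in W}\det(w)\,w\Big(q^\rho\sum_s(-1)^{n_{\bar 0}(s)}q^{|s|}\Big). \tag{3.3}
$$
Here $s$ runs over the finite collections of pairwise orthogonal imaginary simple roots in which only odd isotropic roots may be repeated. The vector $|s|$ is the sum of the members of $s$, and $n_{\bar0}(s)$ is the number of its even members.

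**Lemma 3.2.** *Let $F=\sum f(\lambda)q^\lambda\in q^\rho\mathbb Z[[q]]$ satisfy $f(\rho)=1$ and $f(w\lambda)=\det(w)f(\lambda)$. Then $F$ equals (3.3) for a unique choice of the integers $m(a)$.*

*Proof.* Take $\lambda$ of minimal height in a $W$-orbit on which $f\ne0$. Then all $(\lambda,\alpha_i)\le0$, and equality is excluded by anti-invariance. Hence $\lambda\in\rho+K$.

Conversely, let $\lambda\in\rho+K$, and let $w=s_{i_1}\cdots s_{i_r}\ne1$ be a reduced word. Then
$$
w\lambda-\lambda=-\sum_l(\lambda,\alpha_{i_l})\,s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}
$$
is a positive combination of positive roots [Ka, Lemma 3.11]. So $\lambda$ has trivial stabilizer and is the only point of its orbit in $\rho+K$. Therefore
$$
F=\sum_{w\in W}\det(w)\sum_{a\in K}f(\rho+a)\,q^{w(\rho+a)} . \tag{3.4}
$$

The sum over $s$ in (3.3) is supported in $K$. Its coefficient at $q^a$, $a\neq0$, is $-m(a)$ plus an integer determined by the $m(a')$ of smaller height. We can therefore choose $m(a)$ by induction, in exactly one way, to make this coefficient $f(\rho+a)$. ∎

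**Theorem 3.3.** *The series $\Phi$ is the Fourier expansion of the automorphic form $z^\rho\Omega$ of weight $1$, which has no zeros or poles on $U$. It is the denominator function of a generalized Kac–Moody superalgebra $\mathfrak g$ whose real simple roots are the even roots $\alpha_1,\dots,\alpha_n$.*

*Proof.* The first statement follows from Lemma 3.1 and §1. By (3.2), condition (2.7) holds for $\gamma=\rho$ and $k=1$. By Theorem 2.3, the series $\Phi$ satisfies the assumptions of Lemma 3.2. ∎

We now regard $t=(t_j)$ as a point of $\operatorname{Hom}(M,\mathbb C)$. The group $G=W\ltimes\operatorname{Hom}(M,\mathbb Z)$ acts on this space by affine maps.

**Theorem 3.4.** *There is a convex $G$-invariant tube domain $\mathcal T$ which contains all $t$ with every $\operatorname{Im}t_j$ sufficiently large, and which has the following properties.*

(a) *The series $\Phi$ converges in $\mathcal T$. The functions $\varpi$ and $z_j$ extend meromorphically to $\mathcal T$. For $g\in G$ with linear part $w$,*
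$$
z_j(gt)=z_j(t),\qquad\varpi(gt)=\det(w)\,\varpi(t).
$$

(b) *For every $g\in G$ there is a loop in $U$ along which the vector of periods $\varpi\cdot(1,t)$ continues to $\det(w)\,\varpi\cdot(1,gt)$.*

*Proof.* By (3.2), condition (2.7) holds for $(\gamma,k)=(\rho,1)$, $(\rho,2)$ and $(2\rho+\alpha_j,4)$. So Theorem 2.3 applies to
$$
\Phi,\qquad\varpi\Phi,\qquad z_j(\varpi\Phi)^2 .
$$
These series converge absolutely if all $\operatorname{Im}t_j>C$, for some $C$. The set of $\operatorname{Im}t$ for which they converge absolutely is convex, and it is $W$-invariant by Theorem 2.3. Let $\mathcal T$ be the convex hull of the $W$-orbit of $\{\operatorname{Im}t_j>C\}$. Taking quotients of the three kinds of series gives (a).

Let $\mathcal T^\circ$ be the set of $t\in \mathcal T$ where $\Phi$ and $\varpi\Phi$ do not vanish and $z(t)\in U$. It is the complement of a proper analytic subset, so it is connected. It is also $G$-invariant. Choose $t^0\in\mathcal T^\circ$ with all $\operatorname{Im}t^0_j$ large, and join it to $gt^0$ in $\mathcal T^\circ$. The image of this path is a loop in $U$.

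By Proposition 1.2, near $t^0$ the functions $\varpi(t)$ and $t_j\varpi(t)$ are periods evaluated at $z(t)$. This identity persists under continuation along the path. Together with (a), it gives (b). ∎

Theorems 3.3 and 3.4 prove the Main Theorem.

## §4. The product formula for $\Phi$ and the root multiplicities of $\mathfrak g$

For $\alpha=\sum d_j\alpha_j\in M$ put $g_\alpha=\sum d_jg_j$, with $g_j$ as in (1.3). For $0\ne\alpha\in M_+$ let $C(\alpha)$ be the coefficient of $z^\alpha$ in the explicit series
$$
\Big(\frac{g_\rho}{\varpi}-\log\varpi\Big)\,e^{-g_\alpha/\varpi}\,\det\Big(\delta_{jl}+z_l\frac{\partial}{\partial z_l}\frac{g_j}{\varpi}\Big)_{j,l\in J}.
$$

**Theorem 4.1.** *We have*
$$
z^\rho\varpi=q^\rho\prod_{0\ne\alpha\in M_+}(1-q^\alpha)^{\operatorname{mult}\alpha},\qquad
\operatorname{mult}\alpha=\sum_{r\mid\alpha}\frac{\mu(r)}{r}\,C(\alpha/r),
$$
*where $\mu$ is now the Möbius function. In particular, the sums on the right are integers. They are $W$-invariant on the positive imaginary roots.*

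*Proof.* The product is (3.3). Write the coefficient of $q^\alpha$ in
$$
-\log(\Phi/q^\rho)=g_\rho/\varpi-\log\varpi
$$
as a Cauchy integral over a small torus, and substitute $q_j=z_je^{g_j/\varpi}$. The result is $C(\alpha)$. The product shows that the same coefficient is $\sum_{r\mid\alpha}r^{-1}\operatorname{mult}(\alpha/r)$. Möbius inversion gives the formula. The last statements hold for the root multiplicities of any superalgebra of §3. ∎

For even $A$ we can also describe every other correction, as well as the denominator of $\mathfrak g(A)$ itself. The following is a Chevalley theorem of the kind proved in [Lo], but with generators that are rational functions on the moduli space. Put
$$
\zeta^a=z^a\prod_{l=1}^n(1-4z_l)^{-p_l(a)}\qquad(a\in K).
$$

**Theorem 4.2.** *Let $A$ be even.*

(a) *The $W$-invariant series in $\mathbb Z[[q]]$ are exactly the sums $\sum_{a\in K}r_a\zeta^a$ with $r_a\in\mathbb Z$. The anti-invariant series in $q^\rho\mathbb Z[[q]]$ are exactly their products with $\Phi$.*

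(b) *For every $N$ there is an automorphic form of weight $1$ which corrects $\mathfrak g(A)$ and adds no imaginary simple root of height at most $N$. Up to height $N$, the corrected algebra has the same root spaces as $\mathfrak g(A)$.*

*Proof.* Fix $1\le i\le n$ and use the notation of §2. We have $1-4z_i=u^{-2}$ and $2p_i(a)-N_{e(i)}(a)=-(a,\alpha_i)$. Hence
$$
\zeta^a=y^{a_i}v^{a'}(1+y)^{-(a,\alpha_i)}\prod_{l\ne i}(1-4z_l)^{-p_l(a)} .
$$
Since $A$ is even, $z_l=v_l(1-y)^{2p_{il}}$ for the indices $l$ in this product. So each factor $1-4z_l$ is a unit of $B_+$, and $\zeta^a\in B_+$ for $a\in K$. Also $\sigma\zeta^a=\zeta^a$.

Therefore $\zeta^a=q^a(1+\cdots)$ is integral and $W$-invariant, and $\Phi\zeta^a=q^{\rho+a}(1+\cdots)$ is anti-invariant. The terms of minimal height of an invariant series have exponents in $K$. Those of an anti-invariant series have exponents in $\rho+K$. Successive subtraction proves (a).

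For (b), expand the denominator of $\mathfrak g(A)$ as
$$
\sum_w\det(w)q^{w\rho}=\Phi\sum_{a\in K}r_a\zeta^a .
$$
Keep only the $a$ of height at most $N$. The result is $\varpi$ times a rational function of $z$, and it satisfies the assumptions of Lemma 3.2. The induction in that lemma gives $m(a)=0$ up to height $N$. ∎

## §5. Examples

Let $A$ be even. Theorem 4.1 gives, for distinct $i,j\ge1$,
$$
\operatorname{mult}\alpha_i=1,\qquad\operatorname{mult}\alpha_0=\operatorname{mult}(\alpha_0+\alpha_i)=-1,\qquad
\operatorname{mult}(\alpha_i+\alpha_j)=2^{m_{ij}+3}-4m_{ij}-8 .
$$
The dimension of $X_A$ is $n-1+\sum_{i<j}m_{ij}$. Some cases are listed below.

| $A$ | Type of $A$ | $\dim X_A$ |
|---|---|---|
| $n=2$, $a_{12}=-2$ | affine $A_1^{(1)}$ | 2 |
| $G_1$ of [GN1] | elliptic Lorentzian | 5 |
| $\frac12G_2$ of [GN1] | elliptic Lorentzian | 13 |
| $n=4$, all $a_{ij}=-2$ for $i\ne j$ | Lorentzian, infinite covolume | 9 |
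| $a_{12}=a_{34}=-6$, $a_{23}=-2$, $a_{13}=a_{14}=a_{24}=0$ | signature $(2,2)$ | 10 |

In the first case $X_A$ is a K3 surface. In the fourth case $W$ is the Apollonian group, whose root system is studied in [W]. The last algebra is not Lorentzian.

**Remark 5.1.** The lattice $M$ is larger than the root lattice $Q=\sum_{i=1}^n\mathbb Z\alpha_i$. There are two ways to return to the original rank.

First, the roots lying in $Q$ define a subalgebra of $\mathfrak g$ with the same real simple roots. Its denominator is obtained by putting $q_0=q_{n+1}=0$ in $\Phi/q^\rho$. This is the analogue of a first Fourier–Jacobi coefficient.

Second, suppose that $A$ is even and is the Gram matrix of vectors $\delta_i$ in a hyperbolic space. Suppose also that there is a lattice Weyl vector $\rho'$ with $(\rho',\rho')<0$, as in [GN1]. Choose $(\alpha_0,\alpha_0)=(\rho',\rho')$. The map $\alpha_i\mapsto\delta_i$, $\alpha_0\mapsto\rho'$ preserves the bilinear form. It has finite fibres on $M_+$, because $(\,\cdot\,,\rho')$ is negative on the image of each generator. The images of the simple roots therefore define a Lorentzian superalgebra. Its denominator is the restriction of $\Phi$ to a linear subspace which meets $\mathcal T$.

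## §6. Appendix: periods of the mirror family

We prove Proposition 1.2. As in [I], we integrate over the positive real locus.

*Step 1: the differential equations.* Let $\theta_j=z_j\,\partial/\partial z_j$. Consider the system
$$
\Big(\theta_j^{\nu_j}-z_j\prod_e\prod_{r=1}^{N_{ej}}(N_e(\theta)+r)\Big)F=0\qquad(j\in J). \tag{6.1}
$$
By (1.1) and the relations $H_j^{\nu_j}=0$, it has the solutions
$$
F_\phi=\int_P\phi\cdot I(z,H),\qquad\phi\in H^*(P,\mathbb C).
$$
They form a space of dimension $\prod\nu_j$.

At $z=0$ the symbols of (6.1) are $\theta_j^{\nu_j}$. So near $z=0$ every monomial in the $\theta_j$ reduces, modulo (6.1), to a holomorphic combination of the $\theta^k$ with all $k_j<\nu_j$. The vector $(\theta^kF)$ therefore satisfies a first order system. Consequently, for small $r>0$, every distribution solution on $(0,r)^J$ is one of the $F_\phi$.

*Step 2: the positive real locus.* On the positive real locus of $Y$ take the measure $|\Omega\wedge\bigwedge d\log z_j|$. Let $\mathfrak m$ be its image in $\mathbb R_{\ge0}^J$ under $x_j=-\log z_j$. By Dirichlet's integral, its Laplace transform is
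$$
\mathcal L(s)=\prod_j\Gamma(s_j)^{\nu_j}\Big/\prod_e\Gamma(N_e(s))\qquad(\operatorname{Re}s_j>0).
$$
Under this transform $\theta_j$ becomes $-s_j$, and $z_j$ becomes the shift $s_j\mapsto s_j+1$. The relation $\Gamma(s+1)=s\Gamma(s)$ then shows that $\mathfrak m$ satisfies (6.1). By Step 1, it has a density $F_\phi$ for small positive $z$.

*Step 3: the leading term of $\phi$.* As $\lambda\to\infty$,
$$
\lambda^{-D-|J|}\mathcal L(s/\lambda)\longrightarrow\prod_eN_e(s)\Big/\prod_js_j^{\nu_j}.
$$
Expand the numerator into monomials. This shows that the limit is the Laplace transform of a positive measure whose density on the open orthant is $\int_P[X]\,e^{\sum x_jH_j}$.

By the continuity theorem for Laplace transforms, the functions $\lambda^{-D}F_\phi(e^{-\lambda x})$ converge weakly to this density on the open orthant. On the other hand,
$$
F_\phi(e^{-\lambda x})=\int_P\phi\,e^{-\lambda\sum x_jH_j}+o(1)
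$$
locally uniformly. Hence
$$
\phi=(-1)^D[X]+\text{terms of higher degree}. \tag{6.2}
$$

In particular $\phi\ne0$, so the map $z$ is dominant. On the positive real loci this map is proper. For positive $z\in U$, the positive real locus of $Y_z$ is therefore a compact manifold, oriented by $\Omega_z$. By Fubini's theorem, $F_\phi$ is the integral of $\Omega_z$ over it. Thus $F_\phi$ is a period.

*Step 4: monodromy.* Continuation around $z_j=0$ multiplies $\phi$ by $e^{2\pi iH_j}$. So the classes $\psi$ for which $F_\psi$ is a period form an ideal of $H^*(P,\mathbb C)$.

By non-degeneracy and Poincaré duality, there are classes $\psi_j$, homogeneous of degree $D-1$ in the $H_l$, with $\int_P\psi_jH_l[X]=\delta_{jl}$. By (1.2) and (6.2),
$$
F_{H_j\psi_j\phi}=(-1)^D\varpi,\qquad F_{\psi_j\phi}=(-1)^D\varpi\log q_j+\mathrm{const}\cdot\varpi .
$$
Hence $\varpi$ and $\varpi\log q_j$ are periods. ∎
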